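\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\title[Unimodality of two-column Kronecker coefficients]
{A short proof of unimodality for two-column Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Amanov--Yeliussizov unimodality theorem for generalized Kronecker coefficients of partitions with at most two columns.
After the standard passage to an exterior algebra, the theorem follows from the Leibniz rule: a $j$-th derivative of an $N$-th power is divisible by the $(N-j)$-th power.
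\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kronecker coefficients with two columns}
Write $[\mu]$ for the irreducible complex representation of $S_m$ attached to a partition $\mu$ of $m$. For a $d$-tuple $\pmb{\lambda} = (\lambda^{(1)},\ldots,\lambda^{(d)})$ of partitions of $m$, the \textit{generalized Kronecker coefficient} is
$$
g(\pmb{\lambda}) := \dim\big([\lambda^{(1)}]\otimes\cdots\otimes[\lambda^{(d)}]\big)^{S_m}.
$$
When all parts are at most $k$, let $\rho_k\,\pmb{\lambda}$ be the tuple obtained by adding a row of length $k$ to every $\lambda^{(i)}$. Negative powers of $\rho_k$ delete such rows. We call a finite sequence \textit{unimodal} if it weakly increases and then weakly decreases, and \textit{symmetric} if it equals its reversal.

Amanov and Yeliussizov \cite[Conj.~1.2]{ay23}, refining a conjecture from \cite{ay22}, predicted that $g(\rho_k^n\,\pmb{\lambda})$ is unimodal in $n$ whenever $d \ge 3$ is odd and $k$ is even. Their main theorem is the case $k=2$.

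\begin{theorem}[\cite{ay23}]\label{th:main}
Let $d \ge 3$ be odd, and let $\pmb{\lambda}$ be a $d$-tuple of partitions of $m$ with at most two columns. Denote by $a$ the largest length of a first column in $\pmb{\lambda}$, and by $b \ge 0$ the smallest length of a second column. Then
$$
\{ g(\rho_2^n\,\pmb{\lambda}) \}_{n=-b,\ldots,2^{d-1}-a}
$$
is a symmetric and unimodal sequence.
\end{theorem}

For instance, five empty partitions give the sequence
$$
1, 1, 5, 11, 35, 52, 112, 130, 166, 130, 112, 52, 35, 11, 5, 1, 1,
$$
listed in \cite{ay23}. The statement there also assumes $m \le 2^{d-1}$, which we shall not need.

The purpose of this note is to give a simpler proof of Theorem~\ref{th:main}.

\subsection{The Lefschetz property as divisibility}
We keep the starting point of \cite{ay23}. The coefficients are multiplicities in the exterior algebra of $V = (\mathbb{C}^2)^{\otimes d}$, and they are compared through multiplication by an invariant $\omega \in \ext{2}V$, the \textit{Cayley form}.

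From there, the proof in \cite{ay23} introduces a lowering operator, verifies the $\mathfrak{sl}(2)$ relations in a special basis, derives the decomposition into primitive classes, restricts it to highest weight spaces, and finishes with Hodge duality. We replace all of these steps by one observation. Put $N = 2^{d-1}$. Then $\omega^N$ spans the top exterior power, and therefore
\begin{quote}
\textit{every monomial of degree $2N-j$, for $j \le N$, is up to a scalar a $j$-th derivative of $\omega^N$, and hence is divisible by $\omega^{N-j}$.}
\end{quote}
So multiplication by $\omega^{N-j}$ maps $\ext{j}V$ onto $\ext{2N-j}V$, a space of the same dimension. This isomorphism (Lemma~\ref{lemma:div}) gives symmetry and unimodality together.

\subsection{Related work}
The statement of Lemma~\ref{lemma:div} is classical: it is the hard Lefschetz property of a symplectic vector space. The usual proof, which \cite{ay23} follows, goes through $\mathfrak{sl}(2)$, see \cite[Ch.~VIII]{bourbaki}. Kim and Rhoades \cite[Thm.~3.2]{kr} deduce it from the invertibility of incidence matrices of the Boolean lattice.

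The closest argument to ours is that of Bryant, Griffiths and Grossman \cite[Prop.~1.1(a)]{bgg}, who already use the identity \eqref{eq:power} below. They prove injectivity by induction on the degree: a relation $\omega^{r} \wedge v = 0$ is multiplied by $\omega$, differentiated, and simplified by the same relation, after which the induction hypothesis shows that all derivatives of $v$ vanish. We prove surjectivity instead. This needs no analysis of kernels, since differentiating the single element $\omega^N$ exhibits a preimage of every monomial. None of these earlier results is assumed in our proof.

\section{Preliminaries}
Fix an odd $d \ge 3$ and put
$$
N := 2^{d-1}, \qquad V := (\mathbb{C}^2)^{\otimes d}, \qquad G := \mathrm{SL}(2,\mathbb{C})^{\times d},
$$
so that $V$ is a $G$-module of dimension $2N$. The two facts in this section are known, cf.~\cite{imw17, ay23}; we include their derivations.

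\subsection{Kronecker coefficients as multiplicities}
For a partition $\mu$ with at most two columns, let $r(\mu)$ be the number of its parts equal to $1$, and let $\mu'$ be its conjugate. Schur--Weyl duality \cite[Lect.~6]{fh} states that, as a module over $S_j \times \mathrm{SL}(2,\mathbb{C})$,
$$
(\mathbb{C}^2)^{\otimes j} \cong \bigoplus_{\mu}\, [\mu'] \otimes \Sym^{r(\mu)}\mathbb{C}^2,
$$
where $\mu$ runs over partitions of $j$ with at most two columns. Tensor $d$ copies of this decomposition to get $V^{\otimes j}$, and take the part on which $S_j$ acts by the sign. Since $[\mu'] \cong \sgn \otimes [\mu]$ and $\sgn^{\otimes d} = \sgn$, we obtain
\begin{equation}\label{eq:sw}
\ext{j}V \cong \bigoplus_{\pmb{\mu}} W_{\pmb{\mu}}^{\oplus g(\pmb{\mu})},
\qquad
W_{\pmb{\mu}} := \bigotimes_{i=1}^d \Sym^{r(\mu^{(i)})}\mathbb{C}^2,
\end{equation}
where $\pmb{\mu}$ runs over $d$-tuples of such partitions. The $G$-modules $W_{\pmb{\mu}}$ in this sum are irreducible, and they are pairwise non-isomorphic because $j$ and $r(\mu)$ determine $\mu$.

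\subsection{The invariant form}
\begin{lemma}\label{lemma:form}
There is a $G$-invariant $\omega \in \ext{2}V$ with $\omega^N \ne 0$.
\end{lemma}
\begin{proof}
Let $e_1, e_2$ be the standard basis of $\mathbb{C}^2$. For $\mathbf{i} \in \{1,2\}^d$ put $e_{\mathbf{i}} := e_{i_1}\otimes\cdots\otimes e_{i_d}$, let $|\mathbf{i}|$ be the number of $2$'s in $\mathbf{i}$, and let $\bar{\mathbf{i}}$ be $\mathbf{i}$ with $1$ and $2$ interchanged. The tensor $e_1 \otimes e_2 - e_2 \otimes e_1$ is $\mathrm{SL}(2,\mathbb{C})$-invariant, so its $d$-th tensor power
$\sum_{\mathbf{i}} (-1)^{|\mathbf{i}|}\, e_{\mathbf{i}} \otimes e_{\bar{\mathbf{i}}} \in V \otimes V$
is $G$-invariant. As $d$ is odd, exactly one of $|\mathbf{i}|$, $|\bar{\mathbf{i}}|$ is even. Hence the image of this tensor in $\ext{2}V$ is $2\omega$, where
$$
\omega := \sum_{|\mathbf{i}| \text{ even}} e_{\mathbf{i}} \wedge e_{\bar{\mathbf{i}}}.
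$$
The $N$ summands commute, square to zero, and together contain each basis vector of $V$ exactly once. Thus $\omega^N = \pm N!\, \bigwedge_{\mathbf{i}} e_{\mathbf{i}} \ne 0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main} via the Leibniz rule}

Number the basis vectors of $V$ as $x_1,\ldots,x_{2N}$. The \textit{derivative} (or contraction) $\partial_i$ is the linear operator on $\bigwedge V$ which kills the monomials not containing $x_i$, and deletes $x_i$ from the others, with the sign $(-1)^{s-1}$ if $x_i$ is the $s$-th factor. It satisfies the Leibniz rule
$$
\partial_i(u \wedge v) = (\partial_i u) \wedge v + (-1)^{p}\, u \wedge \partial_i v, \qquad u \in \ext{p}V.
$$
Since $\omega$ has even degree, it is central in $\bigwedge V$, and so for $t \ge 1$
\begin{equation}\label{eq:power}
\partial_i(\omega^t \wedge u) = \omega^{t-1} \wedge \big( t\, (\partial_i \omega) \wedge u + \omega \wedge \partial_i u \big).
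\end{equation}

\begin{lemma}\label{lemma:div}
For $0 \le j \le N$, the map
$$
\ext{j}V \longrightarrow \ext{2N-j}V, \qquad u \longmapsto \omega^{N-j} \wedge u,
$$
is an isomorphism of $G$-modules.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:form}, the map commutes with $G$, and $x_1 \wedge \cdots \wedge x_{2N}$ is a scalar multiple of $\omega^N$. Any monomial of degree $2N-j$ is obtained from this product by deleting $j$ factors, so it is a scalar multiple of some $\partial_{i_1}\cdots\partial_{i_j}(\omega^N)$. By \eqref{eq:power}, applied $j$ times, it equals $\omega^{N-j} \wedge u$ for some $u \in \ext{j}V$. Thus the map is surjective. Both spaces have dimension $\binom{2N}{j}$, so it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $c_j$ be the multiplicity of $W_{\pmb{\lambda}}$ in $\ext{j}V$. Adding or deleting rows of length $2$ does not change $W_{\pmb{\lambda}}$, so \eqref{eq:sw} gives
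$$
g(\rho_2^n\,\pmb{\lambda}) = c_{m+2n} \qquad (n \ge -b).
$$
Lemma~\ref{lemma:div} shows that $c_j = c_{2N-j}$. For $j < N$ it also shows that the $G$-map $\ext{j}V \to \ext{j+2}V$, $u \mapsto \omega \wedge u$, is injective, since $\omega \wedge u = 0$ implies $\omega^{N-j} \wedge u = 0$. Hence
$$
c_j = c_{2N-j} \quad (0 \le j \le 2N), \qquad c_j \le c_{j+2} \quad (0 \le j < N).
$$
The two column lengths of each $\lambda^{(i)}$ add up to $m$, so $a + b = m$. As $n$ runs from $-b$ to $N-a$, the index $m+2n$ therefore runs in steps of $2$ from $a-b$ to $2N-(a-b)$. This range is symmetric about $N$, so the sequence is symmetric and weakly increases up to its middle.
\end{proof}

\section{Some remarks}

\begin{remark}[Highest weight spaces]
An isomorphism of $G$-modules identifies their spaces of highest weight vectors of each given weight. So Lemma~\ref{lemma:div} also yields the hard Lefschetz property on highest weight spaces that is proved in \cite{ay23} for $k=2$.
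\end{remark}

\begin{remark}[More columns]
The $\mathfrak{sl}(2)$ relations fail for $k=4$ \cite[\S5]{ay23}, whereas \eqref{eq:power} holds for every element of even degree. Let $k$ be even, $V = (\mathbb{C}^k)^{\otimes d}$ and $N = k^{d-1}$. The Cayley form $\omega \in \ext{k}V$ is now the image of the $d$-th tensor power of $\sum_{\pi \in S_k} \sgn(\pi)\, e_{\pi(1)}\otimes\cdots\otimes e_{\pi(k)}$. \textit{Assume} that $\omega^N \neq 0$; by \cite{ay22} this is equivalent to the $d$-dimensional Alon--Tarsi conjecture for this $k$.

As in Lemma~\ref{lemma:div}, every monomial of degree $k^d - m$ with $m < N$ is then divisible by $\omega$. If $v \in \ext{m}V$ and $\omega \wedge v = 0$, all these monomials annihilate $v$, which forces $v = 0$. By the $\mathrm{SL}(k,\mathbb{C})$ version of \eqref{eq:sw}, it follows that
$$
g(\pmb{\lambda}) \le g(\rho_k\,\pmb{\lambda})
$$
for all $d$-tuples of partitions of $m < k^{d-1}$ with at most $k$ columns. The bound $k^{d-1}$ reaches the middle degree $k^d/2$ only when $k=2$, so this argument does not settle the conjecture of \cite{ay23} for larger $k$.
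\end{remark}

\end{document}
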